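\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Tp}{T_{\mathrm{poly}}}
\newcommand{\Hoch}{\mathrm{Hoch}^\bullet}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}

\title{Koszul duality in deformation quantization\\ and a Clifford algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
A quadratic Poisson bivector on a vector space $V$ determines another one on $V^*[1]$, and a universal formality morphism turns them into deformations $A$ of $S(V^*)$ and $B$ of $\Lambda(V)$. Shoikhet proved that $A$ and $B$ are Koszul dual for Tamarkin's morphisms, and Calaque, Felder, Ferrario and Rossi proved this for Kontsevich's. We give a short algebraic proof, valid for every universal formality morphism. We apply the given morphism to one explicit path of Maurer--Cartan elements on a larger graded space. At one end of the path we find a matrix algebra over $A$, and at the other end we find $B$.
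\end{abstract}

\section*{Introduction}
We give a short proof of the theorem of B.~Shoikhet [Sh] on the compatibility of deformation quantization with Koszul duality. We begin with the statement, and then describe the earlier proofs and the present one.

\subsection{}\label{s01}
Let $W$ be a finite-dimensional $\mathbb{Z}$-graded vector space over $\CC$, with homogeneous coordinates $w_a$ and algebra of polynomial functions $\OO(W)$. The algebra of polyvector fields is $\Tp(W)=\OO(W)[w_a^*]$, where the \emph{momentum} $w_a^*$ stands for $\partial/\partial w_a$ and has degree $1-|w_a|$. The Schouten bracket is the biderivation of degree $-1$ whose only nonzero values on generators are
\[
[w_a^*,w_a]=-[w_a,w_a^*]=1 .
\]

Fix an ordinary vector space $V$ of dimension $N$. Denote the coordinates and momenta of $V$ by $x_i,p_i$, and those of $V^*[1]$ by $\xi_i,y_i$. Thus $\OO(V)=S(V^*)$ and $\OO(V^*[1])=\Lambda(V)$. The substitution $x_i\mapsto y_i$, $p_i\mapsto-\xi_i$ is an isomorphism of Gerstenhaber algebras
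\[
\D\colon \Tp(V)\to\Tp(V^*[1]).
\]
A quadratic Poisson bivector is an element $\alpha=\alpha(x,p)$, quadratic in $x$ and quadratic in $p$, with $[\alpha,\alpha]=0$. Its image $\D(\alpha)=\alpha(y,-\xi)=\alpha(y,\xi)$ is a quadratic Poisson bivector on $V^*[1]$.

\subsection{}\label{s02}
A formality morphism $\U\colon\Tp(W)\to\Hoch(\OO(W))$ is called \emph{universal} if it is a sum over Kontsevich graphs with coefficients independent of $W$ (see Section \ref{s21}). Kontsevich's morphism [K97] is universal. So is the morphism which Tamarkin's construction [T] attaches to a quasi-isomorphism of operads $G_\infty\to B_\infty$, and in particular to a Drinfeld associator.

Put $R=\CC[[\hbar]]$. Applied to $\hbar\alpha$ and $\hbar\D(\alpha)$, a universal morphism gives two graded $R$-algebras
\[
A=(S(V^*)\otimes R,\star),\qquad B=(\Lambda(V)\otimes R,\star).
\]

\begin{theorem*}[Main Theorem]
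For every universal formality morphism, every $V$ and every quadratic Poisson bivector $\alpha$, the algebras $A$ and $B$ are quadratic and Koszul over $R$, and they are Koszul dual to each other. In particular, there are isomorphisms of graded algebras
\[
\Ext^\bullet_A(R,R)\simeq B,\qquad \Ext^\bullet_B(R,R)\simeq A .
\]
This applies to Kontsevich's morphism and to all of Tamarkin's morphisms.
\end{theorem*}

\begin{remark}
We take $\Ext$ for graded right modules, as in [Sh], Section 7.5. Left modules give the opposite algebras.
\end{remark}

\subsection{}
The case of Tamarkin's morphisms is the Main Theorem of [Sh]. The case of Kontsevich's morphism is due to Calaque, Felder, Ferrario and Rossi [CFFR]; their method was recently extended to spaces with commutation factors in [CLS]. Both proofs deform a bimodule together with the two algebras. For this they construct a new formality morphism, with values in the Hochschild complex of a category with two objects. In [Sh] this takes Keller's comparison theorem, a Hochschild--Kostant--Rosenberg (HKR) map for the category, and the homotopy theory of $G_\infty$ algebras. In [CFFR] it takes configuration space integrals with four propagators and an $A_\infty$ version of Keller's condition.

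Here we neither use nor reprove these two-object formality theorems. We work only with the given morphism $\U$, and the only coefficients of $\U$ which we need to know are those of the HKR map.

\subsection{}
The idea is as follows. To the coordinates $x_i,\xi_i$ add coordinates $\eta_i$ of degree $-1$, with momenta $z_i$, and consider the polyvector fields
\begin{equation}\label{path}
\pi_t=\sum_i z_i(y_i-x_i)+\hbar\,\alpha\bigl((1-t)x+ty,\ p-\xi\bigr).
\end{equation}
They are gauge equivalent solutions of the Maurer--Cartan equation, so $\U$ turns them into isomorphic curved $A_\infty$ algebras.

At $t=0$ the product is that of $A$ tensored with the Clifford algebra on $\xi,\eta$. This is the endomorphism algebra of a free $A$-module $K$. At $t=1$ the functions of $\xi$ form a subalgebra, and this subalgebra is $B$. Comparing the two ends, we get a differential on $\End_A(K)$ with cohomology $B$. Any such differential comes from a differential on $K$, and reduction modulo $\hbar$ shows that $K$ is then a resolution of $R$. Hence $B=\Ext_A^\bullet(R,R)$.

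\subsection{}
Several ingredients are borrowed. The variables $\xi,\eta$ are the ghosts of the Batalin--Fradkin--Vilkovisky (BFV) complex of the coisotropic subspace $0\subset V$. The quantization of ghosts by a Clifford algebra is explained by Kostant and Sternberg [KS], and Lyakhovich and Sharapov [LS] applied the formality theorem to a space extended by ghosts. The map $\D$ is a case of the Fourier transform used by Cattaneo and Felder [CF]. The work closest to our method is that of Sch\"atz [Sc], who proved, at the classical level, that the BFV complex is $L_\infty$ quasi-isomorphic to the homotopy Poisson algebra of [CF]. Our contribution is the explicit path \eqref{path}, and the observation that both ends of its quantization can be read off from the graphs.

\subsection{}
Section 1 collects elementary facts on Koszul duality over $R$. Section 2 fixes the notation for universal morphisms; its Appendix, on which the duality argument does not depend, recalls why Tamarkin's morphisms are universal. In Section 3 we quantize the path \eqref{path} and compute its ends. In Section 4 we deduce the Main Theorem.

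\section{Koszul algebras over the ring of formal power series}

\subsection{}\label{s11}
We use two consequences of Nakayama's lemma.
\begin{itemize}
\item[(N1)] A map from a finitely generated $R$-module to a free module of finite rank is bijective if it is bijective modulo $\hbar$. Indeed, it is onto, so its kernel is a direct summand which vanishes modulo $\hbar$.
\item[(N2)] If $X$ is a complex of free $R$-modules of finite rank and $H^i(X/\hbar X)=0$, then $H^i(X)=0$ and $H^{i+1}(X)$ is free. Indeed, by the long exact sequence, $\hbar$ is surjective on $H^i(X)$ and injective on $H^{i+1}(X)$.
\end{itemize}

\subsection{}\label{s12}
Let $G=\bigoplus_{n\ge0}G_n$ be a unital graded $R$-algebra whose components are free of finite rank. It is called \emph{Koszul} if the $G$-module $R$ has a free resolution whose $n$-th term is finitely generated in degree $n$. Put $I=\ker(G_1\otimes G_1\to G_2)$. The quadratic dual of $G$ is $G^!=T(G_1^*)/(I^\perp)$, where, as in [BGS], the pairing is $\langle a\otimes b,u\otimes v\rangle=\langle a,v\rangle\langle b,u\rangle$.

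\begin{lemma}
Suppose that $G/\hbar G$ is $S(V^*)$ or $\Lambda(V)$. Then $G$ is quadratic and Koszul, $(G^!)^!=G$, and $\Ext^\bullet_G(R,R)\simeq G^!$.
\end{lemma}
\begin{proof}
The map $G_1\otimes G_1\to G_2$ is onto by Nakayama's lemma. So $I$ is a direct summand, and it reduces to the space of relations of $G/\hbar G$. By (N1), the map $T(G_1)/(I)\to G$ is an isomorphism. Since $I^{\perp\perp}=I$, we get $(G^!)^!=G$.

The reduced bar resolution identifies $\Ext^\bullet_G(R,R)$ with the cohomology of the tensor algebra on $\bigoplus_{n>0}G_n^*$, with the differential dual to the product. The part of inner degree $n$ is a complex of free modules of finite rank, in cohomological degrees $\le n$. Its $n$-th cohomology is $G_n^!$. Modulo $\hbar$ it is exact in degrees $<n$, because $S(V^*)$ and $\Lambda(V)$ are Koszul. By (N2), $\Ext^\bullet_G(R,R)\simeq G^!$ and every $G_n^!$ is free.

The Koszul complex $(G^!_\bullet)^*\otimes G$ therefore consists of free modules and reduces to the Koszul complex of $G/\hbar G$. By (N2), applied in each inner degree, it is a resolution of $R$.
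\end{proof}

\section{Universal formality morphisms}

\subsection{Graphs}\label{s21}
We regard Hochschild cochains of $\OO(W)$ as coderivations of the tensor coalgebra
\[
\TT=\bigoplus_{r\ge0}\OO(W)[1]^{\otimes r},
\]
so that the Gerstenhaber bracket is the commutator. A coderivation is given by an arbitrary sequence of components $\OO(W)[1]^{\otimes r}\to\OO(W)[1]$, and we call $r$ the \emph{arity}. The coderivation given by the commutative product is denoted by $\mu$.

A graph $\Gamma$ has $n\ge1$ numbered aerial vertices, $r\ge 0$ numbered ground vertices, and $2n+r-2$ ordered edges, each starting at an aerial vertex. Loops and disconnected graphs are allowed. The operator $\U_\Gamma(\gamma_1,\dots,\gamma_n)(f_1,\dots,f_r)$ is defined as in [K97], [CF]. Put the polyvector fields $\gamma_i$ at the aerial vertices and the functions $f_j$ at the ground vertices. For each edge apply
\begin{equation}\label{edge}
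\sum_a\pm\Bigl(\frac{\partial}{\partial w_a^*}\Bigr)_{\mathrm{source}}\Bigl(\frac{\partial}{\partial w_a}\Bigr)_{\mathrm{target}},
\end{equation}
with the Koszul sign rule. Then multiply everything and set the momenta to zero. After expanding the sums \eqref{edge}, we call an edge with index $a$ a \emph{$w_a$-edge}. The following rules are immediate.
\begin{itemize}
\item[(G1)] In a nonzero term every momentum is removed by an edge. So if $\gamma_i$ has degree $k_i$ in the momenta, only the arity $r=2+\sum_i(k_i-2)$ occurs.
\item[(G2)] A $w_a$-edge gives zero unless its target depends on $w_a$.
\item[(G3)] Two edges with the same source and the same target give zero, because the operator \eqref{edge} is odd.
\item[(G4)] Give arbitrary integer weights to the coordinates, and the opposite weights to their momenta. Then $\U_\Gamma$ preserves the total weight.
\end{itemize}

\begin{definition}
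A \emph{universal formality morphism} is a collection of numbers $c_\Gamma\in\CC$ such that, for every $W$, the maps $\U_n=\sum_\Gamma c_\Gamma\U_\Gamma$ (the sum over graphs with $n$ aerial vertices) form an $L_\infty$ morphism $\Tp(W)\to\Hoch(\OO(W))$, and $\U_1$ is the HKR map.
\end{definition}

It makes no difference whether one asks this for ordinary spaces or for graded ones. The $L_\infty$ equations say that certain combinations of graph operators vanish, and the coefficients of these combinations do not depend on $W$. Distinct graphs without double edges, taken up to the order of edges, give linearly independent operators on ordinary spaces of large dimension. So the equations are conditions on the numbers $c_\Gamma$ alone. For graphs without loops, these morphisms are the stable formality quasi-isomorphisms of [Dol].

\subsection{Maurer--Cartan elements}\label{s22}
For polyvector fields $\pi$ of degree $2$ and $\beta$ of degree $1$, with coefficients in $R$, put
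\begin{equation}\label{push}
m(\pi)=\mu+\sum_{n\ge1}\frac1{n!}\,\U_n(\pi,\dots,\pi),\qquad
\lambda(\pi,\beta)=\sum_{n\ge0}\frac1{n!}\,\U_{n+1}(\beta,\pi,\dots,\pi).
\end{equation}
Suppose that these sums are finite in each arity and at each power of $\hbar$. Summing the $L_\infty$ equations over $n$ gives the two usual identities ([K97], Section 4). First, if $[\pi,\pi]=0$, then $m(\pi)^2=0$; that is, $m(\pi)$ is a curved $A_\infty$ structure. Second, for a polynomial family $\pi_t$ of such elements,
\begin{equation}\label{gauge}
\frac{d\pi_t}{dt}=[\pi_t,\beta_t]\quad\Longrightarrow\quad
\frac{d}{dt}m(\pi_t)=[m(\pi_t),\lambda(\pi_t,\beta_t)].
\end{equation}

\subsection{The algebras $A$ and $B$ are Koszul}\label{s23}
By (G1), $m(\hbar\alpha)$ and $m(\hbar\D(\alpha))$ have components of arity $2$ only. These are the products of $A$ and $B$. By (G4) they preserve the polynomial degree.

We do not assume that $1$ remains the unit. In either algebra, $c=1\star1$ belongs to $1+\hbar R$. The operator $\ell=1\star(-)$ is invertible by (N1), and $\ell^2=c\,\ell$ by associativity. So $\ell=c\cdot\id$. The same holds for right multiplication, and therefore $c^{-1}$ is a unit. Thus Lemma \ref{s12} applies to $A$ and to $B$.

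\subsection*{Appendix: Tamarkin's morphisms are universal}
Fix a quasi-isomorphism of operads $G_\infty\to B_\infty$ which is the identity on cohomology. It makes the Hochschild complex a homotopy Gerstenhaber algebra. The operations are composites of the differential, the cup product and the braces, and the Lie part is the usual dg Lie structure. The corresponding Tamarkin morphism is the Lie part of a $G_\infty$ morphism $F\colon\Tp\to\Hoch$ such that $F_1$ is the HKR map. On each graded space it is unique up to homotopy ([DP], Section 2). For completeness we recall why $F$ can be chosen as a \emph{graph sum}: a series of graph operators, with any numbers of edges and with coefficients independent of the space. The argument is Tamarkin's ([T], [H]; compare [DR], Section 12).

The components $F_n$ are constructed by induction on the number $n$ of arguments. The equation for $F_n$ is $[\mu,F_n]=o_n$. Here $o_n$ takes values in Hochschild cocycles, and is obtained from $F_1,\dots,F_{n-1}$ by the operations just listed and by the product and bracket of $\Tp$. All these operations preserve graph sums. The Hochschild class $\bar o_n$ is a cocycle of the deformation complex of the Gerstenhaber algebra $\Tp$, and $\bar o_2=0$. For $n\ge3$, adding $F_1\circ g$ to $F_{n-1}$ changes $\bar o_n$ by the coboundary of $g$. So we need two facts:
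\begin{itemize}
\item[(a)] a closed graph sum with zero Hochschild class is the Hochschild coboundary of a graph sum;
\item[(b)] the graph sums in the deformation complex, with at least one argument, form an acyclic complex.
\end{itemize}

By invariant theory, for $\dim V\ge k$ the span of the graphs with $k$ edges is the $\GL(V)$-invariant part of the corresponding space of operators with constant coefficients. Taking invariants is exact. Hence the cohomology of a differential which preserves the number of edges may be computed on a large space $V$. This reduces (a) to the HKR theorem.

In (b), the graph sums are the series of invariant polydifferential operators on $\CC[x,p]$ whose coefficients depend only on $p$. (Evaluation at $p=0$ is such a series, by Taylor's formula.) The differential is the sum of the Harrison differential, which comes from the product, and a part which comes from the bracket. The Harrison differential preserves the number of edges. As $\CC[x,p]$ is a free graded commutative algebra, its cohomology consists of the polyderivations. The bicomplex has finitely many terms for each number of arguments, so it is quasi-isomorphic to its subcomplex of polyderivations. By invariant theory, this subcomplex is the free nonunital graded commutative algebra on two elements: the Schouten bracket $a$, which is odd, and the Euler derivation $b=\sum p_i\,\partial/\partial p_i$, which is even. The differential sends $b^k$ to $\pm k\,ab^{k-1}$, and (b) follows.

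\section{One path and its two ends}

\subsection{The path}\label{s31}
From now on $W$ is the graded space with the following coordinates and momenta, $1\le i\le N$. We also give them an auxiliary \emph{weight}.
\[
\begin{array}{l|ccc|ccc}
 & x_i&\xi_i&\eta_i& p_i=x_i^*& y_i=\xi_i^*& z_i=\eta_i^*\\ \hline
\text{degree}&0&1&-1&1&0&2\\
\text{weight}&1&-1&1&-1&1&-1
\end{array}
\]
Each weight component of $\OO(W)$ is finite-dimensional. We write $z\cdot y=\sum_i z_iy_i$, and similarly for other such sums.

Define a homomorphism of algebras $j_t\colon\Tp(V)\to\Tp(W)$ by
\[
j_t(x_i)=(1-t)x_i+ty_i,\qquad j_t(p_i)=p_i-\xi_i,
\]
and put
\[
P=z\cdot(y-x),\qquad \pi_t=P+\hbar\, j_t(\alpha),\qquad
\beta_t=\hbar\sum_i\eta_i\,j_t\Bigl(\frac{\partial\alpha}{\partial x_i}\Bigr).
\]
The elements $\pi_t$ and $\beta_t$ have degrees $2$ and $1$, and both have weight $0$.

\begin{lemma}
One has $[\pi_t,\pi_t]=0$ and $\dfrac{d\pi_t}{dt}=[\pi_t,\beta_t]$.
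\end{lemma}
\begin{proof}
From $[p_i,x_k]=\delta_{ik}$ and $[\xi_i,y_k]=-\delta_{ik}$ we get
\[
[p_i-\xi_i,\ (1-t)x_k+ty_k]=\delta_{ik},\qquad [p_i-\xi_i,\ y_k-x_k]=0 .
\]
So $j_t$ preserves the bracket, and its image has zero bracket with $y_k-x_k$, $z_k$ and $\eta_k$, hence with $P$. Also $[P,P]=0$. This proves the first identity.

Differentiating $[\alpha,\alpha]=0$ gives $[\alpha,\partial\alpha/\partial x_i]=0$, whence $[j_t(\alpha),\beta_t]=0$. Since $[P,\eta_i]=y_i-x_i$, we obtain
\[
[\pi_t,\beta_t]=[P,\beta_t]=\hbar\sum_i(y_i-x_i)\,j_t\Bigl(\frac{\partial\alpha}{\partial x_i}\Bigr)=\frac{d\pi_t}{dt}.\qedhere
\]
\end{proof}

\subsection{We quantize the path}\label{s32}
Put $m_t=m(\pi_t)$ and $\lambda_t=\lambda(\pi_t,\beta_t)$. As $P$ is not divisible by $\hbar$, we must check that these make sense.

\begin{lemma}
The sums defining $m_t$ and $\lambda_t$ are finite in each arity and at each power of $\hbar$. There is an automorphism $\Phi$ of the $\hbar$-adically completed coalgebra $\TT[[\hbar]]$, preserving degree and weight, such that
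\[
\Phi\equiv\id \pmod\hbar,\qquad m_0\,\Phi=\Phi\, m_1 .
\]
\end{lemma}
\begin{proof}
Consider a nonzero term of arity $r$ at $\hbar^k$. At most $k$ vertices carry $\hbar j_t(\alpha)$ or $\beta_t$. A vertex carrying $P$ emits an $\eta$-edge. By (G2), this edge ends at a ground vertex or at the single vertex carrying $\beta_t$. A function has degree at most $N$ in the odd variables $\eta$, and $\beta_t$ is linear in them. So at most $rN+1$ vertices carry $P$, and the sums are finite.

By Lemma \ref{s31} and Section \ref{s22}, we have $m_t^2=0$ and $dm_t/dt=[m_t,\lambda_t]$. The operator $\lambda_t$ is divisible by $\hbar$. On each tensor and at each power of $\hbar$ it is polynomial in $t$. So the equation
\[
d\Phi_t/dt=\Phi_t\lambda_t,\qquad \Phi_0=\id
\]
has a unique solution, found by integrating order by order in $\hbar$, and $\Phi_t\equiv\id$ modulo $\hbar$. Since $\lambda_t$ is a coderivation of degree $0$ and weight $0$, each $\Phi_t$ is a coalgebra automorphism preserving both gradings. The derivative of $\Phi_tm_t\Phi_t^{-1}$ is zero, so we can take $\Phi=\Phi_1$.
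\end{proof}

\subsection{At $t=1$ we find the algebra $B$}\label{s33}
\begin{lemma}
On arguments which depend only on $\xi$, the component of $m_1$ of arity $2$ is the product of $B$. All the other components, including that of arity $0$, vanish on such arguments.
\end{lemma}
\begin{proof}
We have $\pi_1=P+\hbar\,\alpha(y,p-\xi)$. Neither $\pi_1$ nor the arguments depend on $\eta$. So there are no $\eta$-edges, and no vertex carries $P$. The remaining vertices do not depend on $x$. So there are no $x$-edges, and we may set $p=0$. What is left is the sum over graphs for the bivector $\hbar\,\alpha(y,-\xi)=\hbar\D(\alpha)$ on $V^*[1]$.
\end{proof}

\subsection{At $t=0$ we find matrices over $A$}\label{s34}
We have
\[
\pi_0=z\cdot y+\hbar\,\alpha(x,p)+(\text{terms of degree}\le1\text{ in the momenta}).
\]
By (G1), $m_0$ has components of arities $0,1,2$ only. So it is a curved dg algebra structure on $C=\OO(W)\otimes R$. It consists of an associative product $\star$, a derivation $\delta$ of degree $1$, and an element $\kappa$ of degree $2$, with $\delta^2=[\kappa,-]_\star$. Here $[-,-]_\star$ is the graded commutator. Again by (G1), the product $\star$ involves only the bivector $z\cdot y+\hbar\,\alpha(x,p)$.

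Let $L=\Lambda(\eta_1,\dots,\eta_N)\otimes R$.

\begin{lemma}
\begin{itemize}
\item[(1)] The functions of $x$ form a subalgebra of $C$, equal to $A$. There is an isomorphism of algebras $C\simeq\End_R(L)\otimes_RA$, preserving degree and weight, which is the identity on $A$ and sends $\eta_i$ to the operator of multiplication by $\eta_i$.
\item[(2)] Modulo $\hbar$ one has $\delta=\pm\sum_ix_i\,\partial/\partial\eta_i$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) A vertex carrying $\alpha(x,p)$ emits only $x$-edges. A vertex carrying $z\cdot y$ emits a $\xi$-edge and an $\eta$-edge. By (G2) and (G3), these end at two different ground vertices. So no such vertex occurs when one of the two arguments depends only on $x$. Put $E=\Lambda(\xi,\eta)\otimes R$. We conclude that
\[
f\star(g\theta)=(f\theta)\star g=(f\star_A g)\,\theta\qquad(f,g\in A,\ \theta\in E).
\]
Thus $A$ is a subalgebra, its unit $c^{-1}$ is a unit of $C$, and $f\star\theta=\theta\star f=c\,f\theta$. By (G4) the product preserves the degree in $x$, so $E$ is a subalgebra too. Hence multiplication is an isomorphism of algebras $E\otimes_RA\to C$.

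Let $\theta,\theta'$ be linear combinations of the $\xi_i$ and $\eta_i$. In $\theta\star\theta'$, the terms with no vertex $z\cdot y$ add up to $c\,\theta\theta'$, and the other terms lie in $R$. So $\theta\star\theta'+\theta'\star\theta\in R$. For two $\xi$'s or two $\eta$'s this scalar is zero for degree reasons. Modulo $\hbar$, the matrix $(\xi_i\star\eta_k+\eta_k\star\xi_i)$ is given by the HKR term $\U_1(z\cdot y)$, so it is a nonzero multiple of the identity matrix. After an invertible $R$-linear change of the $\xi_i$, the elements $\eta_i,\xi_i$ therefore satisfy the Clifford relations of the operators $\eta_i,\partial/\partial\eta_i$ on $L$. These relations present the algebra $\End_R(L)$, so we get a homomorphism $\End_R(L)\to E$.

Modulo $\hbar$, a $\star$-product of generators is their ordinary product plus shorter monomials. So this homomorphism is onto. Both sides are free of rank $4^N$, and so it is an isomorphism.

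(2) Modulo $\hbar$, the aerial vertices carry $z\cdot y$ or $-z\cdot x$. As above, a vertex $z\cdot y$ needs two ground vertices, so it does not occur in arity $1$. By (G1) there is then exactly one aerial vertex, and we get $\U_1(-z\cdot x)$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{A differential on $C$ with cohomology $B$}\label{s41}
\begin{proposition}
There is an $R$-linear derivation $d$ of $C$, of degree $1$ and weight $0$, such that $d^2=0$, $d\equiv\delta$ modulo $\hbar$, and $H^\bullet(C,d)\simeq B$ as graded algebras.
\end{proposition}
\begin{proof}
Let $\varphi_0,\varphi_1,\varphi_2,\dots$ be the components of the automorphism $\Phi$ of Lemma \ref{s32}. They preserve the weight, so they send tensors in $C$ to $C$. The component $\varphi_0$ is an element of $\hbar C$ of degree $1$ and weight $0$, and $\varphi_1\equiv\id$ modulo $\hbar$. Put
\[
d=\delta+[\varphi_0,-]_\star .
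\]
Apply the identity $m_0\Phi=\Phi m_1$ to tensors of lengths $0,1,2$ with factors in $B$, and take the part of length $1$. By Lemma \ref{s33}, we get, for $a,b\in B$,
\begin{gather*}
\kappa+\delta\varphi_0+\varphi_0\star\varphi_0=0,\\
d\varphi_1(a)=0,\\
\varphi_1(a)\star\varphi_1(b)-\varphi_1(a\star_B b)=\pm\, d\varphi_2(a,b).
\end{gather*}
The first equation gives $d^2=[\kappa+\delta\varphi_0+\varphi_0\star\varphi_0,-]_\star=0$. The other two say that $\varphi_1\colon(B,0)\to(C,d)$ is a map of complexes which is multiplicative on cohomology.

By Lemma \ref{s34}(2), this map reduces modulo $\hbar$ to the inclusion
\[
\Lambda(\xi)\hookrightarrow\Bigl(\Lambda(\xi)\otimes\CC[x]\otimes\Lambda(\eta),\ \pm\sum_i x_i\frac{\partial}{\partial\eta_i}\Bigr).
\]
The inclusion is a quasi-isomorphism, because the classical Koszul complex $\CC[x]\otimes\Lambda(\eta)$ is a resolution of $\CC$. Applying (N2) to the cone of $\varphi_1$ in each weight, we see that $\varphi_1$ is a quasi-isomorphism.
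\end{proof}

\subsection{The differential comes from a resolution}\label{s42}
\begin{proposition}
$H^\bullet(C,d)\simeq\Ext^\bullet_A(R,R)$ as graded algebras.
\end{proposition}
\begin{proof}
Consider the free right $A$-module $K=L\otimes_RA$. It lies in degrees $-N,\dots,0$, and $C=\End_A(K)$ by Lemma \ref{s34}(1). Let $e\in C$ be the projection of $K$ onto $K^0=A$. Evaluation at the unit of $K^0$ identifies $Ce$ with $K$ and $eCe$ with $A$. Omitting the symbol $\star$, define
\[
\partial\colon K\to K,\qquad \partial k=(dk)\,e .
\]
This map has degree $1$ and weight $0$. The Leibniz rule for $d$ gives
\begin{equation}\label{inner}
\partial(fk)=(df)\,k+(-1)^{|f|}f\,\partial k\qquad(f\in C,\ k\in K).
\end{equation}
Since $K^1=0$, the map $\partial$ vanishes on $K^0=eCe$. So for $k\in K$ and $a\in eCe$, formula \eqref{inner} gives $\partial(ka)=(dk)a=(\partial k)a$; that is, $\partial$ is $A$-linear. In the same way $\partial(fe)=(df)e$ for all $f\in C$, and hence $\partial^2=0$. Now \eqref{inner} says that $d=[\partial,-]$. Thus $(C,d)$ is the dg algebra of endomorphisms of the complex $(K,\partial)$ of free $A$-modules.

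Modulo $\hbar$ we have $d\eta_i=\pm x_i$, and therefore
\[
\partial(\eta_{i_1}\cdots\eta_{i_n}e)\equiv\pm\sum_{s=1}^n(-1)^{s-1}\,\eta_{i_1}\cdots\widehat{\eta_{i_s}}\cdots\eta_{i_n}e\,x_{i_s}\pmod\hbar .
\]
So $K/\hbar K$ is the classical Koszul complex. By (N2), $K$ is exact in every positive weight. Its part of weight $0$ is $R$, placed in degree $0$. Hence $K$ is a free resolution of the $A$-module $R$, and the cohomology of $\End_A(K)$ is the algebra $\Ext_A^\bullet(R,R)$.
\end{proof}

\subsection{We complete the proof}
By Section \ref{s23} and Lemma \ref{s12}, the algebras $A$ and $B$ are graded, quadratic and Koszul over $R$. Propositions \ref{s41} and \ref{s42} and Lemma \ref{s12} give
\[
B\simeq H^\bullet(C,d)\simeq\Ext^\bullet_A(R,R)\simeq A^! .
\]
Applying Lemma \ref{s12} once more, we get
\[
\Ext^\bullet_B(R,R)\simeq B^!\simeq(A^!)^!=A .
\]
The morphism $\U$ was an arbitrary universal formality morphism. Kontsevich's morphism is one by its definition [K97], and Tamarkin's morphisms are by the Appendix to Section 2. This proves the Main Theorem.\qed

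\end{document}
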